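\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\trace}{trace}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\heading}[1]{\par\bigskip\noindent\textbf{#1.}\par\medskip}

\title{Isoperimetric and spectral negative mass theorems for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okikiolu's negative mass theorem provides, in each conformal class on the $2$-torus, a metric whose regularized $\trace\Delta^{-1}$ is smaller than that of the round sphere of equal area. We show that each conformal class on the torus, the Klein bottle or the projective plane contains a metric in which every domain has a strictly longer boundary than the spherical cap of the same area. The heat kernel of this metric lies below the diagonal heat kernel of the sphere at all points and all times, and integration in time recovers the negative mass theorem. No larger isoperimetric profile than the sphere's works for all tori. We also show that on any closed surface other than the sphere, each conformal class contains a metric for which $\sum_{j\le N}1/\la_j$ is below its spherical value by a fixed amount, for all $N$ at once. The case $N=1$ is a theorem of Petrides, and the limit $N\to\infty$ is the negative mass theorem in arbitrary genus.
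\end{abstract}

\maketitle

\heading{Section 1. Introduction, Main Results and Summary of the Proofs}

Throughout, $M$ is a closed connected surface, not necessarily orientable. Metrics are smooth and, unless stated otherwise, have area $4\pi$. The unit sphere is denoted by $S^2$. For a metric $g$ we write $\Delta_g$ for the non-negative Laplacian, $0=\la_0<\la_1\le\la_2\le\cdots$ for its eigenvalues, and $\zeta_g(s)=\sum_{j\ge1}\la_j^{-s}$ for its meromorphically continued zeta function. The operator $\Delta_g^{-1}$ is taken to vanish on constants. Its kernel $G$ defines the \emph{Robin mass} $m_g$ and the regularized trace by
\[
G(p,q)=-\frac1{2\pi}\log d(p,q)+m_g(p)+o(1)\quad(q\to p),\qquad
\trace\Delta_g^{-1}=\int_M m_g\,dA. \tag{1.1}
\]
Let $H_g(t,p,q)$ be the heat kernel, and let $H_{S^2}(t)$ be the value of the heat kernel of $S^2$ on the diagonal. The following standard identities are recalled in the appendix.

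\begin{statement}{The mass in terms of the heat kernel and the spectrum}
For $p\in M$ and $s>0$,
\begin{align*}
m_g(p)-m_{S^2}&=\int_0^\infty\bigl(H_g(t,p,p)-H_{S^2}(t)\bigr)\,dt, \tag{1.2}\\
(\zeta_g-\zeta_{S^2})(s)&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\bigl(\trace e^{-t\Delta_g}-\trace e^{-t\Delta_{S^2}}\bigr)\,dt, \tag{1.3}\\
\trace\Delta_g^{-1}-\trace\Delta_{S^2}^{-1}&=\sum_{j=1}^\infty\Bigl(\frac1{\la_j(g)}-\frac1{\la_j(S^2)}\Bigr). \tag{1.4}
\end{align*}
\end{statement}

The quantity (1.4), divided by the area, is the \emph{$\Delta$-mass} of $g$. Morpurgo [M] showed that it is non-negative for every metric on the sphere. The torus behaves differently.

\begin{statement}{Negative mass theorem (Okikiolu [O2])}
In each conformal class on the $2$-torus the $\Delta$-mass attains a negative minimum. A minimizing metric has constant Robin mass, smaller than $m_{S^2}$.
\end{statement}

The substance of this theorem is the existence of one metric of negative $\Delta$-mass in the class. Given that, the minimizer exists by [O1, Theorem 1], and its Euler--Lagrange equation says that $m_g$ is constant. In [O3] the theorem was extended to all positive genera, using the work of Ding, Jost, Li and Wang [DJLW] on the mean field equation. Petrides [P] later used [DJLW] to show that on any closed surface other than the sphere, each conformal class contains a metric with $\la_1>\la_1(S^2)=2$. By Hersch's theorem [H] this is impossible on the sphere.

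Each of these results compares one number with its spherical value. We compare whole functions. The boundary of a cap of area $a$ in $S^2$ has length
\[
I(a)=\sqrt{a(4\pi-a)},\qquad 0\le a\le4\pi, \tag{1.5}
\]
and we extend $I$ to $\R$ with period $4\pi$. By a \emph{domain} we mean an open set $\Omega$ with smooth boundary and area $0<|\Omega|<4\pi$. It need not be connected.

\begin{statement}{Theorem 1}
Let $M$ be the torus, the Klein bottle or the projective plane. Every conformal class on $M$ contains a metric $g$ of area $4\pi$ such that
\[
\operatorname{length}(\partial\Omega)>I(|\Omega|)\qquad\text{for every domain }\Omega\subset M. \tag{1.6}
\]
\end{statement}

Inequality (1.6) is the strict form of the L\'evy--Gromov inequality, here obtained without a positive lower bound on curvature. Symmetrization, carried out in the appendix, turns it into the following.

\begin{statement}{Corollary 2}
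The metric $g$ of Theorem 1 has these properties.

\noindent{\rm(a)} $H_g(t,p,q)<H_{S^2}(t)$ for all $t>0$ and all $p,q\in M$.

\noindent{\rm(b)} $m_g(p)<m_{S^2}$ for all $p\in M$, and $(\zeta_g-\zeta_{S^2})(s)<0$ for all $s>0$.

\noindent{\rm(c)} If $f\in C^\infty(M)$ and $f^\sharp$ is its symmetric decreasing rearrangement on $S^2$, then $\|\nabla f^\sharp\|_{L^r}\le\|\nabla f\|_{L^r}$ for $1\le r<\infty$. Thus the Sobolev, logarithmic Sobolev, Moser--Trudinger and Onofri inequalities of $S^2$ all hold on $(M,g)$ with the same constants.
\end{statement}

For arbitrary topology we prove that all the partial sums of (1.4) can be made negative at once.

\begin{statement}{Theorem 3}
Let $M$ be a closed connected surface other than the sphere, and let $t_0>0$. Every conformal class on $M$ contains a metric $g$ of area $4\pi$ such that, for some $\delta>0$,
\[
\sum_{j=1}^N\frac1{\la_j(g)}\ \le\ \sum_{j=1}^N\frac1{\la_j(S^2)}\ -\ \delta\qquad\text{for every }N\ge1, \tag{1.7}
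\]
and
\[
\trace e^{-t\Delta_g}<\trace e^{-t\Delta_{S^2}}\qquad\text{for every }t\ge t_0. \tag{1.8}
\]
\end{statement}

\begin{statement}{Corollary 4}
The metric of Theorem 3 satisfies $(\zeta_g-\zeta_{S^2})(s)<0$ for all $s\ge1$.
\end{statement}

To deduce the corollary, let $x_j,y_j$ be non-increasing positive sequences with $\sum_{j\le N}(x_j-y_j)\le-\delta$ for all $N$. If $F$ is $C^1$, increasing and convex on $[0,y_1]$, summation by parts gives
\[
\sum_{j\le N}\bigl(F(x_j)-F(y_j)\bigr)\le\sum_{j\le N}F'(x_j)(x_j-y_j)\le-\delta F'(x_1). \tag{1.9}
\]
Now take $F(x)=x^s$.

\medskip\noindent\emph{Remarks.}
1. Each of Theorems 1 and 3 produces a metric of negative $\Delta$-mass, and so implies the theorem of [O2] by way of [O1]. In (1.7), the case $N=1$ is the result of [P] quoted above, and $N\to\infty$ gives that of [O3]. We do not use these results or the mean field equation.

2. The profile $I$ is optimal in Theorem 1. Suppose that $J$ is continuous on $[0,4\pi]$, with $J\ge I$ and $J\not\equiv I$, and that $\operatorname{length}(\partial\Omega)\ge J(|\Omega|)$ for all domains in $(M,g)$. By (A.1), $\la_1(g)$ is at least the infimum of $\int J^2f'^2/\int f^2$ over functions of mean zero on $(0,4\pi)$. This infimum exceeds $2$, because for $J=I$ the value $2$ is a simple isolated eigenvalue, with eigenfunction $2\pi-a$. But Girouard [G] proved that the supremum of $\la_1$ over a conformal class on the torus tends to $2$ as the class degenerates. So no such $J$ serves for all classes.

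3. Lin and Lucia [LL] compared the isoperimetric profile of a \emph{flat} torus with that of the sphere, in order to study the mean field equation. A flat torus satisfies (1.6) only when its shortest closed geodesic is longer than $\pi$. The metrics of [O2] also fail (1.6) on long tori. They have the form $e^{\phi(y)}(dx^2+dy^2)$, where $x$ has period $1/b$, $\phi$ has period $b$, and $\phi''\le8\pi$. For the band of half-width $1$ around the minimum of $\phi$, the ratio $\text{length}^2/\text{area}$ is at most $2e^{4\pi}/b$. We do not claim that our metrics have constant Robin mass.

4. We have not been able to decide whether Theorem 1 holds when $\chi(M)<0$. For those surfaces we also leave open whether one metric in each class satisfies (1.8) for all $t>0$.

\heading{Proof of Theorem 1}

The projective plane has a single conformal class, which is treated in Proposition 2.3(c). For the other two surfaces we reduce the theorem to a statement about functions of one variable. As in [O2], the metric on a long torus will resemble a sphere with a small handle joining the poles, and we use area as a coordinate.

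Let $h$ be smooth, positive, even and $4\pi$-periodic. On the $(\al,\theta)$-plane put
\[
g_h=\frac{d\al^2}{h(\al)}+h(\al)\,d\theta^2,\qquad b(h)=\int_0^{4\pi}\frac{d\al}{h(\al)}. \tag{1.10}
\]
Consider the three groups of isometries whose generators send $(\al,\theta)$ to
\begin{align*}
&(\al,\theta+1)\quad\text{and}\quad(\al+4\pi,\theta+\tau),\qquad\tau\in\R, \tag{T}\\
&(\al,\theta+1)\quad\text{and}\quad(\al+4\pi,-\theta), \tag{K1}\\
&(\al+8\pi,\theta)\quad\text{and}\quad(-\al,\theta+\tfrac12). \tag{K2}
\end{align*}
Each quotient has area $4\pi$. Setting $dy=d\al/h$ gives $g_h=h\,(dy^2+d\theta^2)$. Hence the quotient by (T) is conformal to $\C/(\Z+(\tau+ib)\Z)$ with $b=b(h)$. Every torus is conformal to one of these with $b\ge\sqrt3/2>\pi/4$. Every Klein bottle is conformal to the quotient of $\C$ by $z\mapsto z+i$ and $z\mapsto\bar z+\beta$, for some $\beta>0$. The group (K1) gives $\beta=b$, and (K2) gives $\beta=1/(4b)$.

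In Proposition 2.3 we show that the quotients by (T) and (K1) satisfy (1.6) if
\[
h''>-2,\qquad\int_0^{4\pi}\frac{d\al}{\sqrt h}>\pi,\qquad
\sqrt{h(\al)}+\sqrt{h(\al')}>I(\al-\al')\ \text{ for all }\al,\al', \tag{1.11}
\]
and that the quotient by (K2) satisfies (1.6) if
\[
h''>-2,\qquad\int_0^{4\pi}\frac{d\al}{\sqrt h}>\frac\pi2,\qquad\sqrt h>I. \tag{1.12}
\]
We use (K1) when $\beta>\pi/4$ and (K2) when $\beta\le\pi/4$. Theorem 1 then follows from the next statement, which is proved after Proposition 2.3.

\begin{statement}{Theorem 1$'$}
For each $b>\pi/4$ there is a smooth, positive, even, $4\pi$-periodic function $h$ with $b(h)=b$ which satisfies {\rm(1.11)}. For each $b\ge1/\pi$ there is one which satisfies {\rm(1.12)}.
\end{statement}

\heading{Outline of the proof of Theorem 3}

We enlarge a neighborhood of a point of $M$ until it is almost a whole round sphere, leaving the topology in a piece of diameter about $\ep$. This is the familiar bubble construction, see [CE], [G], [O1]. Our task is to find the sign of its effect on all the sums in (1.7).

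Lemmas 2.4 and 2.5 attach a number $\sigma>0$ to the small piece. This is the only place where we use that $M$ is not a sphere. Proposition 2.6 bounds $\Delta^{-1}$ from above by an operator on the sphere,
\[
T_\ep=K_\ep-\tfrac\sigma2V_\ep+R_\ep .
\]
Here $K_\ep$ is the inverse Laplacian of a nearly round metric and $V_\ep\ge0$ has rank two. The remainder $R_\ep$ has trace $O(\ep^2)$, but moves each fixed eigenvalue by only $o(\ep^2)$. In Lemma 2.7 we find that the $N$th sum changes by $\frac\sigma2Q_N\ep^2+o(\ep^2)$, where $Q_N<0$ and $Q_N\to-\infty$. This settles any bounded range of $N$. Subtracting $V_\ep$ can only lower eigenvalues, so the gain made on the first $N_0$ of them is never lost. For large $N_0$ it outweighs all the errors, which by Proposition 2.6 and Lemma 2.8 are $O(\ep^2)$ uniformly in $N$. The divergence of $Q_N$ is logarithmic, and plays the role of the logarithmic term in the test function expansion of [DJLW].

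\heading{Section 2. Auxiliary Results and Proofs}

Let $I_g(a)$ be the infimum of the boundary lengths of domains of area $a$. We use the following standard facts about closed surfaces, see [BM], [R2]. The infimum is attained by a domain with smooth boundary, $I_g$ is positive and continuous on $(0,4\pi)$, and $I_g(a)/\sqrt{4\pi a}\to1$ as $a\to0$. Clearly $I_g(a)=I_g(4\pi-a)$. The first lemma is a comparison of profiles in the manner of Bavard and Pansu [BP].

\begin{statement}{Lemma 2.1}
If {\rm(1.6)} fails for $g$, there is a domain $\Omega$ whose boundary has constant geodesic curvature $k$ and total length $L$, with
\[
L\le I(|\Omega|),\qquad L\le\frac{2\pi}{\sqrt{1+k^2}}. \tag{2.1}
\]
\end{statement}

\begin{proof}
The ratio $I_g/I$ tends to $1$ at both ends of $(0,4\pi)$ and is at most $1$ somewhere. So it attains a minimum $\mu\le1$ at an interior point $a$. Let $\Omega$ realize $I_g(a)$. It minimizes $\operatorname{length}(\partial\Omega')-\mu I(|\Omega'|)$ among all domains $\Omega'$, so by the first variation its boundary has curvature $k=\mu I'(a)$. Since $L=\mu I(a)$ and $I(a)I'(a)=2\pi-a$,
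\[
L^2(1+k^2)\le I(a)^2+(2\pi-a)^2=4\pi^2.\qedhere
\]
\end{proof}

The next lemma rests on the first integral for curves of constant curvature on a surface of revolution, which was applied to isoperimetric problems in [R1] and [C].

\begin{statement}{Lemma 2.2}
Suppose $h''>-2$. Let $(\al(s),\theta(s))$ be a unit speed curve of constant geodesic curvature $k$ for $g_h$. If $\al(s)$ is non-constant and has period $s_0$, then $s_0>2\pi/\sqrt{1+k^2}$.
\end{statement}

\begin{proof}
The field $\partial_\theta$ is Killing and the area form is $d\al\wedge d\theta$, so $\frac d{ds}(h\dot\theta)=\pm k\dot\al$. Thus $h\dot\theta=P(\al)$, where $P$ is affine with slope $\pm k$. Unit speed gives
\[
\dot\al^2=Q(\al),\qquad Q=h-P^2,\qquad Q''>-2(1+k^2).
\]
The function $Q$ vanishes at the minimum $\al_1$ and the maximum $\al_2$ of $\al(s)$. By convexity, $Q(\al)<(1+k^2)(\al-\al_1)(\al_2-\al)$ on $(\al_1,\al_2)$. This interval is crossed at least twice in a period, so
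\[
s_0>\frac2{\sqrt{1+k^2}}\int_{\al_1}^{\al_2}\frac{d\al}{\sqrt{(\al-\al_1)(\al_2-\al)}}=\frac{2\pi}{\sqrt{1+k^2}}.\qedhere
\]
\end{proof}

Since $I(\al)^2$ is an increasing concave function of the distance from $\al$ to $4\pi\Z$, we have
\[
I(\al\pm\al')^2\le I(\al)^2+I(\al')^2,\qquad\text{and hence}\qquad I(\al\pm\al')\le I(\al)+I(\al'). \tag{2.2}
\]

\begin{statement}{Proposition 2.3}
Inequality {\rm(1.6)} holds on

\noindent{\rm(a)} the quotient of $(\R^2,g_h)$ by {\rm(T)} or {\rm(K1)}, if $h$ satisfies {\rm(1.11)};

\noindent{\rm(b)} the quotient by {\rm(K2)}, if $h$ satisfies {\rm(1.12)};

\noindent{\rm(c)} the round projective plane of area $4\pi$.
\end{statement}

\begin{proof}
Suppose not, and take $\Omega$ from Lemma 2.1. In particular $L\le2\pi$. We call the closed curves $\al=\text{const}$ parallels.

(a) Along the lift of a component of $\partial\Omega$, the coordinate $\al$ changes by $4\pi n$ in one circuit, with $n\in\Z$. Suppose $n\ne0$ for some component. Then $\partial\Omega$ meets every parallel. By Sard's theorem it meets almost every parallel transversally, and therefore at least twice, because it is a boundary. This gives $L\ge2\int_0^{4\pi}h^{-1/2}\,d\al>2\pi$, which is false.

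So $\al$ is periodic along every component, and by Lemma 2.2 and (2.1) it is constant. Hence $\Omega$ is a disjoint union of bands $\al_i<\al<\al_i'$. By (1.11) and (2.2),
\[
L=\sum_i\Bigl(\sqrt{h(\al_i)}+\sqrt{h(\al_i')}\Bigr)>\sum_iI(\al_i'-\al_i)\ge I(|\Omega|),
\]
contrary to (2.1).

(b) The components of $\partial\Omega$ are two-sided, so their deck transformations preserve orientation and are translations. Along the $i$th component $\al$ therefore changes by $8\pi n_i$, with $n_i\in\Z$. The closed curve $\al=0$ lifts to the lines $\al\in8\pi\Z$, and its intersection number with $\partial\Omega$ is even. Thus $\sum n_i$ is even. If some $n_i\ne0$, then $\sum|n_i|\ge2$ and $L\ge4\int_0^{4\pi}h^{-1/2}\,d\al>2\pi$, which is false.

As before, it follows that the components are parallels $\al=\al_i$. Here $0<\al_i<4\pi$, since the parallels at $0$ and $4\pi$ are one-sided. Modulo $4\pi$ we have $|\Omega|=\sum\pm\al_i$. So $L=\sum\sqrt{h(\al_i)}>\sum I(\al_i)\ge I(|\Omega|)$, again a contradiction.

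(c) A component of $\partial\Omega$ is two-sided, so it lifts to a circle of the same length on the sphere of curvature $1/2$. That length is $2\pi/\sqrt{1/2+k^2}$, contrary to (2.1).
\end{proof}

\begin{proof}[\bf Proof of Theorem 1$'$]
For $\pi/4<b<4/\pi$, the constant $h=4\pi/b$ lies in $(\pi^2,16)$ and satisfies (1.11). Now let $b\ge4/\pi$. For $0\le\kappa<1$ set
\[
h_\kappa=w^2+\kappa^2I^2,\qquad w=\tfrac72(1-\kappa^2). \tag{2.3}
\]
We check the three conditions of (1.11) for these Lipschitz functions, and then smooth them.

First, $(I^2)''$ equals $-2$ plus positive point masses on $4\pi\Z$. Hence $h_\kappa''\ge-2\kappa^2$ as a distribution.

Second, the integral of $h_\kappa^{-1/2}$ over a period is $8\pi/7$ for $\kappa=0$. For $\kappa>0$ it is $(2/\kappa)\arctan(2\pi\kappa/w)$, which exceeds $\pi$ exactly when $w<2\pi\kappa\cot(\pi\kappa/2)$. The partial fraction expansion of the cotangent gives
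\[
2\pi\kappa\cot\frac{\pi\kappa}2
=4\Bigl(1-\sum_{n\ge1}\frac{2\kappa^2}{4n^2-\kappa^2}\Bigr)
\ge4\Bigl(1-\kappa^2\sum_{n\ge1}\frac2{4n^2-1}\Bigr)=4(1-\kappa^2)>w .
\]

Third, put $d=I(\al-\al')$. Concavity of the square root and (2.2) give
\[
\sqrt{h_\kappa(\al)}+\sqrt{h_\kappa(\al')}
\ge w+\sqrt{w^2+\kappa^2I(\al)^2+\kappa^2I(\al')^2}
\ge w+\sqrt{w^2+\kappa^2d^2}.
\]
The right side exceeds $d$. This is clear for $d=0$, and for $0<d\le2\pi$ it follows from
\[
w^2+\kappa^2d^2-(d-w)^2=(1-\kappa^2)\,d\,(7-d)>0 .
\]

We have $b(h_0)=16\pi/49<4/\pi$. Since $\int_0^{4\pi}I^{-2}=\infty$, Fatou's lemma gives $b(h_\kappa)\to\infty$ as $\kappa\to1$. Fix $\kappa_1<1$ with $b(h_{\kappa_1})>b$. Let $\tilde h_\kappa$ be the convolution of $h_\kappa$ with a smooth, even, non-negative kernel of integral one. Then $\tilde h_\kappa''\ge-2\kappa^2>-2$. As the kernel concentrates, $\tilde h_\kappa\to h_\kappa$ uniformly in $\al$ and in $\kappa\in[0,\kappa_1]$. By compactness we can choose one kernel so that all these $\tilde h_\kappa$ satisfy (1.11), and $b(\tilde h_0)<b<b(\tilde h_{\kappa_1})$. The intermediate value theorem supplies $\kappa$ with $b(\tilde h_\kappa)=b$.

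For (1.12) take instead $h_\kappa=49(1-\kappa^2)+\kappa^2I^2$. Then $I^2<h_\kappa\le49$, so $\int_0^{4\pi}h_\kappa^{-1/2}\ge4\pi/7>\pi/2$. Also $b(h_0)=4\pi/49<1/\pi$, and $b(h_\kappa)\to\infty$ as $\kappa\to1$. The same smoothing completes the proof.
\end{proof}

\medskip
This proves Theorem 1. For the rest of the section, $M$ is not a sphere and carries a fixed conformal class $[g_0]$. We fix a point $p\in M$, and write $\cE(f)=\int|\nabla f|^2\,dA$ for the conformally invariant Dirichlet energy. The next lemma is a version of the classical area theorem for univalent functions.

\begin{statement}{Lemma 2.4}
There are a conformal coordinate $z$, mapping a neighborhood of $p$ onto $\{|z|>1/2\}\cup\{\infty\}$ with $z(p)=\infty$, and a harmonic function $u:M\setminus\{p\}\to\C$, such that
\[
u=z-\frac\sigma{\bar z}+O(|z|^{-2})\quad\text{as }z\to\infty,\qquad\text{with }\sigma>0. \tag{2.4}
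\]
\end{statement}

\begin{proof}
Start with any conformal coordinate with $z(p)=\infty$, and a cutoff $\chi$ equal to $1$ near $p$. The function $\Delta(\chi z)$ vanishes near $p$ and has integral zero, so it is the Laplacian of a smooth function on $M$. Subtracting that function from $\chi z$ and adding a constant gives a harmonic function
\[
u=z-\beta/z-\sigma/\bar z+O(|z|^{-2}),\qquad\beta,\sigma\in\C .
\]
Taking $z-\beta/z$ as a new coordinate removes $\beta$. Multiplying both $z$ and $u$ by a small positive constant then gives $z$ the required range. It remains to prove that $\sigma>0$.

Let $M_R$ be the complement of $\{|z|>R\}$. Green's formula gives
\[
\int_{M_R}|\nabla u|^2\,dA=\int_{|z|=R}\bar u\,\partial_ru\,|dz|=2\pi R^2+2\pi(\sigma-\bar\sigma)+O(R^{-1}),
\]
so $\sigma$ is real. The curve $u(\partial M_R)$ winds once around each point of a disc of radius $R-\sigma/R-O(R^{-2})$. By degree theory modulo $2$, the image $u(M_R)$ covers this disc. Hence $\int_{M_R}|\det du|\,dA\ge\pi R^2-2\pi\sigma-O(R^{-1})$, and letting $R\to\infty$,
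\[
\int_{M\setminus\{p\}}\bigl(\tfrac12|\nabla u|^2-|\det du|\bigr)\,dA\le2\pi\sigma .
\]
In a conformal chart the integrand is $2\min(|\partial u|^2,|\bar\partial u|^2)$ times Lebesgue measure. If $\sigma\le0$ it vanishes identically. As $\partial u$ is holomorphic and $\bar\partial u$ is antiholomorphic, one of them then vanishes identically in each connected chart. They cannot both vanish, by unique continuation. The charts in which $u$ is holomorphic make $M$ a Riemann surface, on which $u$ is meromorphic with a single simple pole. So $M$ is a sphere, contrary to assumption.
\end{proof}

Write $z=x_1+ix_2=re^{i\vartheta}$, and set
\[
E=\{r>1\}\cup\{\infty\},\qquad\Gamma=\{r=1\},\qquad\Sigma=M\setminus E,\qquad D=\{z\in\C:|z|\le1\}.
\]
We compare $M=E\cup\Sigma$ with the Riemann sphere $E\cup D$. For real $\varphi\in H^{1/2}(\Gamma)$ with $\int\varphi\,d\vartheta=0$, let $\hat\varphi$ be its extension to $M$ which is harmonic off $\Gamma$. For a bounded linear functional $\ell$ of such $\varphi$, put
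\[
B(\ell)=\sup_{\varphi\ne0}\ \ell(\varphi)^2/\cE(\hat\varphi).
\]
This is a positive quadratic form in $\ell$. Let $B_0$ be the corresponding form for the Riemann sphere. By Fourier expansion,
\[
B_0(\ell)=\sum_{k\ge1}\frac{\ell(\cos k\vartheta)^2+\ell(\sin k\vartheta)^2}{2\pi k}. \tag{2.5}
\]

\begin{statement}{Lemma 2.5}
We have $B\le2B_0$. If $\ell$ vanishes on all Fourier modes of order $k\ge2$, then $B(\ell)=(1-\sigma)B_0(\ell)$. In particular $\sigma<1$.
\end{statement}

\begin{proof}
The energy of $\hat\varphi$ on $E$ alone is half the energy of the extension of $\varphi$ to the Riemann sphere. This gives $B\le2B_0$.

For the second claim write $\ell(\varphi)=2\int_\Gamma(\xi\cdot x)\varphi\,d\vartheta$ with $\xi\in\R^2$, and regard $u$ as $\R^2$-valued. Let $v=\xi\cdot u$ on $\Sigma$ and $v=\xi\cdot(u-x+x/r^2)$ on $E$. This function is continuous, is harmonic off $\Gamma$ (including at $p$), and has mean zero on $\Gamma$. Its radial derivative drops by $2\xi\cdot x$ across $\Gamma$. Hence $\int\nabla v\cdot\nabla\hat\varphi\,dA=\ell(\varphi)$ for all $\varphi$, so that $B(\ell)=\ell(v|_\Gamma)$. By (2.4) the first Fourier mode of $v|_\Gamma$ is $(1-\sigma)\xi\cdot x$. Therefore $B(\ell)=2\pi(1-\sigma)|\xi|^2$, while $B_0(\ell)=2\pi|\xi|^2$.
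\end{proof}

We now define the metrics. Put $c=\sigma/2$, and let $\ep>0$ be small. Identify the Riemann sphere with $S^2$ by taking $Z=\ep z$ as stereographic coordinate, with $Z=0$ at the south pole $o$. Let $X_1,X_2,X_3$ be the coordinate functions on $S^2$, and set $Y=\frac13-X_3^2$. The metric
\[
g'_\ep=(1+c\ep^2Y)\,g_{S^2}=\ep^2\rho_\ep(z)|dz|^2,\qquad
\rho_\ep=\frac{4(1+c\ep^2Y)}{(1+\ep^2r^2)^2},
\]
has area $4\pi$. Choose a smooth $\chi:M\to[0,1]$, equal to $1$ on $\{r\ge3/4\}$ and supported in $\{r>2/3\}$. Define a metric in $[g_0]$ by
\[
g_\ep=\ep^2\bigl(\chi\rho_\ep|dz|^2+b_\ep(1-\chi)g_0\bigr), \tag{2.6}
\]
where the constant $b_\ep>0$ is chosen so that $(\Sigma,g_\ep)$ and $(D,g'_\ep)$ have equal areas. Then $g_\ep=g'_\ep$ on $E$, and $g_\ep$ has area $4\pi$. The rescaled metrics $\ep^{-2}g_\ep$ on $\Sigma$ and $\ep^{-2}g'_\ep$ on $D$ form smooth non-degenerate families up to and including $\ep=0$. We also have
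\[
\int_Er^{-2}\,dA=O(\ep^2|\log\ep|),\qquad\int_Er^{-k}\,dA\le C\ep^2/k\quad(k\ge3). \tag{2.7}
\]
Here and below, $C$ denotes constants depending only on the choices made above, and not on $\ep$.

Define $V_\ep\ge0$ on $L^2(S^2,g'_\ep)$ by
\[
\langle V_\ep f,f\rangle=\frac1{2\pi}\sum_{i=1}^2\Bigl(\int_E\frac{x_i}{r^2}\,f\,dA\Bigr)^2. \tag{2.8}
\]
Call a family of non-negative operators $R_\ep$ on this space, or of their quadratic forms, \emph{negligible} if
\[
\trace R_\ep=O(\ep^2)\qquad\text{and}\qquad\sup_{|f|\le1}\langle R_\ep f,f\rangle=o(\ep^2).
\]
If the form depends only on $f|_D$, the second condition follows from the first, because $D$ has area $O(\ep^2)$.

\begin{statement}{Proposition 2.6}
There are unitary maps $U:L^2(S^2,g'_\ep)\to L^2(M,g_\ep)$ with $U1=1$, and a negligible family $R_\ep$, such that for all $f$ of mean zero,
\[
\langle\Delta_{g_\ep}^{-1}Uf,Uf\rangle\le\langle(\Delta_{g'_\ep}^{-1}-cV_\ep+R_\ep)f,f\rangle. \tag{2.9}
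\]
\end{statement}

\begin{proof}
Step 1: choice of $U$. Let $K_\Sigma,K_D,K_E$ be the inverses of the Dirichlet Laplacians on the three pieces. The two rescaled families above have a common area $A_\ep$, and their Dirichlet counting functions are $A_\ep\la/4\pi+O(\la^{3/4})$ for $\la\ge1$, uniformly in $\ep$. This is Weyl's law as proved by Dirichlet--Neumann bracketing with cells of size $\la^{-1/4}$, see [CH, Chapter VI]. The constants in that argument involve only upper, lower and Lipschitz bounds for the conformal factor. Thus the $j$th eigenvalues of $K_\Sigma$ and $K_D$ are both
\[
\ep^2\Bigl(\frac{A_\ep}{4\pi j}+O(j^{-5/4})\Bigr).
\]
Let $U_0:L^2(D)\to L^2(\Sigma)$ match the ordered eigenbases. Then $U_0^*K_\Sigma U_0-K_D$ has trace norm $O(\ep^2)$.

The vectors $1$ and $U_0^*1$ have equal norms, so there is an orthogonal map $W$ of $L^2(D)$, a reflection or the identity, with $W1=U_0^*1$. Let $U$ equal $U_0W$ on $L^2(D)$ and the identity on $L^2(E)$. Then $U1=1$. Since $W-\mathrm{Id}$ has rank at most one and $\|K_\Sigma\|=O(\ep^2)$, the operator $U^*K_\Sigma U-K_D$ on $L^2(D)$ still has trace norm $O(\ep^2)$. Its absolute value is therefore negligible.

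\smallskip
Step 2: decomposition along $\Gamma$. For $F$ of mean zero on $M$, the number $\langle\Delta^{-1}F,F\rangle$ is the supremum of $\langle F,\psi\rangle^2/\cE(\psi)$ over non-zero $\psi\in H^1(M)$ with $\int_\Gamma\psi\,d\vartheta=0$. The space of these $\psi$ is the $\cE$-orthogonal sum of $H^1_0(\Sigma)$, $H^1_0(E)$ and the space of extensions $\hat\varphi$. Hence
\[
\langle\Delta^{-1}F,F\rangle=\langle K_\Sigma F,F\rangle+\langle K_EF,F\rangle+B\bigl(\varphi\mapsto\langle F,\hat\varphi\rangle\bigr).
\]
Take $F=Uf$ and subtract the same formula for $f$ on the sphere. The terms with $K_E$ cancel, leaving
\begin{multline*}
\langle\Delta_{g_\ep}^{-1}Uf,Uf\rangle-\langle\Delta_{g'_\ep}^{-1}f,f\rangle\\
=\langle(U^*K_\Sigma U-K_D)f,f\rangle+B(\ell_1+\ell_2+\ell_\Sigma)-B_0(\ell_1+\ell_2+\ell_D). \tag{2.10}
\end{multline*}
Here $\ell_\Sigma(\varphi)=\int_\Sigma(Uf)\hat\varphi\,dA$, and $\ell_D(\varphi)$ is the integral over $D$ of $f$ against the harmonic extension of $\varphi$. The functional $\varphi\mapsto\int_Ef\hat\varphi\,dA$ has been split into its part $\ell_1$ on the first Fourier modes and its part $\ell_2$ on the modes $k\ge2$. By (2.5), $B_0(\ell_1)=\langle V_\ep f,f\rangle$.

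\smallskip
Step 3: the forms $B_0(\ell_2)$, $B_0(\ell_\Sigma)$ and $B_0(\ell_D)$ in $f$ are negligible. Indeed,
\[
B_0(\ell_2)=\sum_{k\ge2}\frac1{2\pi k}\Bigl|\int_Ef\,r^{-k}e^{ik\vartheta}\,dA\Bigr|^2 .
\]
By (2.7) this has trace at most $C\ep^2\sum k^{-2}$, and it is $O(\ep^4\log^2\ep)$ when $|f|\le1$. Harmonic extension is bounded from $H^{-1/2}(\Gamma)$ to $L^2(\Sigma,g_0)$. So the extension of $e^{ik\vartheta}$ has squared norm at most $C\ep^2/k$ in $L^2(\Sigma,g_\ep)$, and $B_0(\ell_\Sigma)$ has trace at most $C\ep^2\sum k^{-2}$. It depends only on $f|_D$, so it is negligible. The same argument applies to $B_0(\ell_D)$.

\smallskip
Step 4: conclusion. Let $\eta=\sigma/4$. The Cauchy--Schwarz inequality and Lemma 2.5 give
\begin{align*}
B(\ell_1+\ell_2+\ell_\Sigma)&\le(1+\eta)(1-\sigma)B_0(\ell_1)+C\bigl(B_0(\ell_2)+B_0(\ell_\Sigma)\bigr),\\
B_0(\ell_1+\ell_2+\ell_D)&\ge(1-\eta)B_0(\ell_1)-C\bigl(B_0(\ell_2)+B_0(\ell_D)\bigr).
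\end{align*}
Since $(1+\eta)(1-\sigma)-(1-\eta)\le-\sigma/2=-c$, inserting these bounds in (2.10) proves (2.9).
\end{proof}

Multiplication by $\omega=(1+c\ep^2Y)^{1/2}$ is a unitary map from $L^2(S^2,g'_\ep)$ to the $L^2$ space of the round metric. We move all operators to this fixed space, keeping the names $V_\ep$ and $R_\ep$. Writing $K_0=\Delta_{S^2}^{-1}$, the operator $\Delta_{g'_\ep}^{-1}$ becomes $K_\ep=\Pi\omega K_0\omega\Pi$, where $\Pi$ is the projection onto $\omega^\perp$. Set
\[
T_\ep=K_\ep-cV_\ep+R_\ep .
\]
For a compact self-adjoint operator $T$, let $\mu_1(T)\ge\mu_2(T)\ge\cdots\ge0$ be its max-min values, and let $S_N(T)=\sum_{j\le N}\mu_j(T)$. By Ky Fan's principle, $S_N(T)$ is the supremum of $\trace(PT)$ over orthogonal projections $P$ of rank $N$. Thus $S_N$ is convex, and $S_N(T+R)\le S_N(T)+\trace R$ for $R\ge0$. Proposition 2.6 gives
\[
1/\la_j(g_\ep)\le\mu_j(T_\ep)\qquad\text{for all }j\ge1. \tag{2.11}
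\]

\begin{statement}{Lemma 2.7}
On the spherical harmonics of degree $n\ge1$, with eigenvalue $\la=n(n+1)$, define the quadratic form
\[
q_n(\phi)=\frac1\la\int_{S^2}Y\phi^2\,dA-\frac{8\pi}{\la^2}|\nabla\phi(o)|^2 .
\]
List the eigenvalues of $q_1$, then those of $q_2$, and so on, each group in decreasing order, as $\nu_1,\nu_2,\dots$. Put $Q_N=\nu_1+\dots+\nu_N$.

\noindent{\rm(a)} For fixed $j$, both $\mu_j(T_\ep)$ and $\mu_j(K_\ep-cV_\ep)$ equal $\mu_j(K_0)+c\nu_j\ep^2+o(\ep^2)$. For fixed $N$ of the form $n(n+2)$, we have $S_N(K_\ep)=S_N(K_0)+o(\ep^2)$.

\noindent{\rm(b)} $\trace q_n=-2(2n+1)/(n(n+1))$. Moreover $Q_N\le-2/15$ for all $N$, and $Q_N\to-\infty$.
\end{statement}

\begin{proof}
(a) Let $\phi$ be a spherical harmonic of degree $n$. Then $\omega\Pi\phi=\phi+\frac12c\ep^2Y\phi+\text{const}+O(\ep^4)$, so
\[
\langle(K_\ep-K_0)\phi,\phi\rangle=\frac{c\ep^2}\la\int Y\phi^2\,dA+O(\ep^4).
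\]
Next, $x_i/r^2=\ep Z_i/|Z|^2$, where $Z=Z_1+iZ_2$. The function $Z_i/|Z|^2=\partial_{Z_i}\log|Z|$ is integrable on $S^2$ and harmonic away from $o$. Integration by parts gives
\[
\int_{S^2}\frac{Z_i}{|Z|^2}\,\phi\,dA=\frac1\la\int_{S^2}\frac{Z_i}{|Z|^2}\,\Delta\phi\,dA=\frac{2\pi}\la\,\frac{\partial\phi}{\partial Z_i}(o).
\]
At $o$ the round metric is $4|dZ|^2$. So by (2.8),
\[
\langle V_\ep\phi,\phi\rangle=8\pi\ep^2\la^{-2}|\nabla\phi(o)|^2+o(\ep^2).
\]
Finally $\langle R_\ep\phi,\phi\rangle=o(\ep^2)$, because $\phi$ is bounded.

Under a small self-adjoint perturbation $A$, an isolated eigenvalue of finite multiplicity moves by the eigenvalues of the compression of $A$ to its eigenspace, up to $O(\|A\|^2)$; see [K]. By (2.7) all our perturbations of $K_0$ have norm $O(\ep^2|\log\ep|)$, so this error is $o(\ep^2)$. This proves the first claim. For the second, let $\phi_m$ be an orthonormal basis in degree $n$. Then $\sum\phi_m^2$ is constant, so $\sum\int Y\phi_m^2\,dA=0$.

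(b) We have $\sum|\nabla\phi_m|^2=(2n+1)\la/4\pi$ at every point, which gives the trace. The form $q_1$ is diagonal in the basis $X_3,X_1,X_2$, with eigenvalues
\[
-\tfrac2{15},\qquad\tfrac1{15}-\tfrac32,\qquad\tfrac1{15}-\tfrac32 .
\]
For $n\ge2$ each eigenvalue of $q_n$ is at most $1/(3\la)$, since $Y\le1/3$. An incomplete group therefore contributes at most $(2n+1)/(3\la)\le5/18$ to $Q_N$. The complete groups contribute negative amounts, beginning with $-3$, and their sum diverges. Both claims about $Q_N$ follow.
\end{proof}

\begin{statement}{Lemma 2.8}
$S_N(K_\ep)\le S_N(K_0)+C\ep^2$ for all $N$, with $C$ independent of $N$.
\end{statement}

\begin{proof}
Consider the space of $H^1$ functions of mean zero on the round sphere, with squared norm $\cE$. For $0\le s\le1$, let $A_s$ be the operator on this space which represents the form $\int f^2(1+sY)\,dA$. The reciprocal eigenvalues of the metric $(1+sY)g_{S^2}$ are the eigenvalues of the form
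\[
\int f^2(1+sY)\,dA-\frac1{4\pi}\Bigl(\int f(1+sY)\,dA\Bigr)^2,
\]
which is that of $A_s$ minus a non-negative form of rank at most one. In particular $S_N(A_0)=S_N(K_0)$. Also $S_N(A_1)-S_N(A_0)$ is bounded in $N$, because the series (1.4) converges for the fixed metric $(1+Y)g_{S^2}$. Since $A_s$ is affine in $s$, convexity gives, for $s=c\ep^2$,
\[
S_N(K_\ep)\le S_N(A_s)\le S_N(A_0)+s\bigl(S_N(A_1)-S_N(A_0)\bigr)\le S_N(K_0)+C\ep^2.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem 3]
Since $V_\ep\ge0$, each $\mu_j(K_\ep-cV_\ep)$ is at most $\mu_j(K_\ep)$. So $S_N(K_\ep-cV_\ep)-S_N(K_\ep)$ is non-increasing in $N$. Let $N_0=n_0(n_0+2)$. For all $N\ge N_0$, Lemmas 2.7 and 2.8 give
\begin{align*}
S_N(T_\ep)&\le S_N(K_\ep)+\bigl(S_{N_0}(K_\ep-cV_\ep)-S_{N_0}(K_\ep)\bigr)+\trace R_\ep\\
&\le S_N(K_0)+(cQ_{N_0}+C)\ep^2+o(\ep^2).
\end{align*}
Here $C$ is independent of $N$ and $N_0$, and the last term is independent of $N$. Fix $n_0$ so large that $cQ_{N_0}+C\le-1$. The finitely many $N<N_0$ are covered directly by Lemma 2.7. Hence, for all small $\ep$,
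\[
S_N(T_\ep)\le S_N(K_0)-c\ep^2/15\qquad\text{for every }N\ge1. \tag{2.12}
\]
Together with (2.11), this proves (1.7) for $g=g_\ep$.

For (1.8), assume $t_0<1$, and put $x_j=\mu_j(T_\ep)$, $y_j=\mu_j(K_0)$ and $F_t(x)=e^{-t/x}$. All the $x_j$ and $y_j$ lie in $(0,1/2]$. By (2.11) it is enough to show that $\sum F_t(x_j)<\sum F_t(y_j)$. The derivative $F_t'$ increases on $[0,t/2]$ and decreases afterwards. For $t\ge1$ the claim therefore follows from (1.9) and (2.12).

For the remaining $t$, choose $x_*\in(0,t_0/2)$ so small that $F_t'(x_*)\le\frac12F_t'(1/2)$ for all $t\in[t_0,1]$. Write $F_t=F_t^1+F_t^2$, where $F_t^1$ equals $F_t$ on $[0,x_*]$ and follows the tangent line beyond $x_*$. Then $F_t^1$ is increasing and convex, so $\sum F_t^1(x_j)\le\sum F_t^1(y_j)$ by (1.9). The function $F_t^2$ vanishes on $[0,x_*]$, so only a bounded number of indices contribute to its sums. Its derivative is Lipschitz uniformly in $t$, is non-negative on $[0,1/2]$, and is at least $\frac12F_t'(1/2)$ at $1/2$. Lemma 2.7 now gives, uniformly for $t\in[t_0,1]$,
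\begin{align*}
\sum_j\bigl(F_t^2(x_j)-F_t^2(y_j)\bigr)
&=c\ep^2\sum_n(F_t^2)'\Bigl(\frac1{n(n+1)}\Bigr)\trace q_n+o(\ep^2)\\
&\le-\tfrac32c\ep^2F_t'(1/2)+o(\ep^2).
\end{align*}
This is negative for small $\ep$, which completes the proof.
\end{proof}

\heading{Appendix. Heat kernel formulas and symmetrization}

We first recall why (1.2)--(1.4) hold. We have $G(p,q)=\int_0^\infty(H_g(t,p,q)-1/4\pi)\,dt$. By the short time expansion, $H_g(t,p,q)-(4\pi t)^{-1}e^{-d(p,q)^2/4t}$ is bounded for $t\le1$ and $q$ near $p$. Subtracting the same formula on $S^2$, at points the same distance apart, and letting $q\to p$ gives (1.2). Formula (1.3) is the Mellin transform; its integral converges for $s>0$ because the areas agree. Weyl's law with remainder makes the series in (1.4) absolutely convergent, and then (1.4) follows by integrating (1.2) over $M$.

For $f\in C^\infty(M)$, let $f^*$ be its decreasing rearrangement on $[0,4\pi]$, a continuous function. The coarea formula and H\"older's inequality give the P\'olya--Szeg\H o inequality (see [B])
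\[
\int_M|\nabla f|^r\,dA\ge\int_0^{4\pi}\bigl|I_g(a)\,(f^*)'(a)\bigr|^r\,da,\qquad1\le r<\infty. \tag{A.1}
\]
With $I$ in place of $I_g$, the right side is $\int_{S^2}|\nabla f^\sharp|^r\,dA$. This proves Corollary 2(c). Part (b) follows from part (a) by (1.2) and (1.3).

The non-strict form of part (a) is the heat kernel comparison of B\'erard and Gallot, see [B, Chapter V]. We include a proof in order to obtain strictness. Assume (1.6). Since the profile is attained, $I_g>I$ on $(0,4\pi)$.

Let $v(t,a)$ be the heat kernel of $S^2$ with pole $o$, evaluated on the boundary of the cap of area $a$ centered at $o$. It satisfies $v_a<0$ for $0<a<4\pi$, see [CY]. The heat content $\Phi(t,a)=\int_0^av$ of the cap satisfies $\Phi_t=I^2v_a$. For a smooth solution $u$ of $u_t=-\Delta_gu$ on $(0,\infty)\times M$, put
\[
\Psi(t,a)=\max_{|A|=a}\int_Au(t,\cdot)\,dA=\int_0^au^*(t,s)\,ds .
\]

\begin{statement}{Lemma A.1}
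Let $t_1>0$ and $0<a_1<4\pi$. The restriction of $\Psi-\Phi$ to $(0,t_1]\times[0,4\pi]$ does not attain its maximum at $(t_1,a_1)$.
\end{statement}

\begin{proof}
Suppose it does, and work at time $t_1$. Put $\tau=u^*(a_1)=v(a_1)$ and $\beta=-v_a(a_1)>0$. Choose a set $A$ of area $a_1$ with $\{u>\tau\}\subset A\subset\{u\ge\tau\}$. Since $\int_{a_1}^{a_1+m}(u^*-v)\le0$ for small $m>0$, there is a sequence $m\downarrow0$ along which $u^*(a_1+m)\le v(a_1+m)$. Along this sequence,
\[
d:=\tau-u^*(a_1+m)\ge(\beta-o(1))\,m .
\]
The set $W=\{\tau-d<u<\tau\}$ has area at most $m$. For each regular value $s\in(\tau-d,\tau)$, the set $\{u>s\}$ contains $A$ and has area at most $a_1+m$. So its boundary has length at least $I_g(a_1)-o(1)$, and
\[
\int_{\{u=s\}}|\nabla u|=\int_{\{u>s\}}\Delta u\,dA=\int_A\Delta u\,dA+O(m).
\]
By the coarea formula and the Cauchy--Schwarz inequality,
\[
d^2\bigl(I_g(a_1)-o(1)\bigr)^2\le\Bigl(\int_W|\nabla u|\,dA\Bigr)^2\le m\int_W|\nabla u|^2\,dA=md\Bigl(\int_A\Delta u\,dA+O(m)\Bigr).
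\]
Letting $m\to0$ gives $\int_A\Delta u\,dA\ge\beta I_g(a_1)^2>\beta I(a_1)^2=-\Phi_t(t_1,a_1)$. Thus the function $t\mapsto\int_Au\,dA-\Phi(t,a_1)$ has negative derivative at $t_1$. It is at most $(\Psi-\Phi)(t,a_1)$, with equality at $t_1$. So $\Psi-\Phi$ takes larger values at earlier times, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary 2(a)]
First take $u(t,\cdot)=H_g(t+\eta,p,\cdot)$ with $\eta>0$. Then $\Psi-\Phi$ vanishes at $a=0$ and at $a=4\pi$. Moreover $\Psi\le\min(1,a\sup u)$, while $\Phi(t,a)\to1$ as $t\to0$, uniformly for $a$ away from $0$. Hence $\max_a(\Psi-\Phi)\to0$ as $t\to0$. If $\Psi-\Phi$ were positive somewhere, it would have a maximum of the kind excluded by Lemma A.1. So $\Psi\le\Phi$.

Letting $\eta\to0$, we get $\Psi\le\Phi$ for $u=H_g(t,p,\cdot)$. Applying Lemma A.1 once more shows that $\Psi<\Phi$ for $0<a<4\pi$. By the semigroup property and integration by parts,
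\[
H_{S^2}(2t)-H_g(2t,p,p)=\int_0^{4\pi}\bigl(v^2-(u^*)^2\bigr)\,da=-\int_0^{4\pi}(\Phi-\Psi)\,d(v+u^*)>0 .
\]
The bound off the diagonal follows from $H_g(t,p,q)^2\le H_g(t,p,p)H_g(t,q,q)$.
\end{proof}

\end{document}
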